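\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\str}{\mathrm{str}}

\begin{document}
\title[Negative curvature and vanishing simplicial volume]{Finite volume manifolds of curvature at most $-1$ with vanishing simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Thurston's lower bound for the simplicial volume of a negatively curved manifold of finite volume is false without a lower curvature bound. In every even dimension $n\geq 6$ we give complete manifolds of finite volume and sectional curvature at most $-1$ whose locally finite simplicial volume is zero. Their curvature grows like any prescribed power $r^\alpha$ of the distance with $\alpha>4/(n-2)$. In the other direction, we prove that Thurston's bound does hold if the curvature grows at most like $r^{2/(n-1)}$, if the fundamental groups of the ends have infinite index, or if $n=3$.
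\end{abstract}
\maketitle

\section{Introduction}

The first source of manifolds with positive simplicial volume was negative curvature. For open manifolds, where one uses the $\ell^1$-seminorm $\|M\|_\lf$ of the locally finite fundamental class, the basic statement is the following. Throughout the paper manifolds are smooth, connected and oriented, and we set $v_k=\pi/(k-1)!$ for $k\geq 2$.

\begin{thm}[Thurston, see {\cite[Sections 0.3 and 1.2]{Gromov}}]\label{thm:Thurston}
Let $M$ be a complete $n$-manifold of finite volume, $n\geq 2$, with $-b\leq \sec\leq -1$ for some constant $b$. Then
\begin{equation}\label{eq:Thurston}
\Vol(M)\leq v_n\,\|M\|_\lf .
\end{equation}
\end{thm}

Much of the later work on open manifolds has been about the range of such estimates. Positivity, and even proportionality to the volume, was proved for Hilbert modular varieties by L\"oh and Sauer \cite{LSHilbert}, and for further families of $\bq$-rank $1$ locally symmetric spaces by Bucher, Kim and Kim \cite{BKK}. Qian \cite{Qian} recently extended (\ref{eq:Thurston}) to spaces with synthetic upper and lower curvature bounds. On the other hand, $\|M\|_\lf$ vanishes for products of three open manifolds \cite{Gromov} and for locally symmetric spaces of $\bq$-rank at least $3$ \cite{LSDegree}. These vanishing results belong to the world of products and flats.

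The constant $b$ does not appear in (\ref{eq:Thurston}). The bound on the volume of geodesic simplices, from which the inequality comes, uses only $\sec\leq -1$. It is thus natural to expect that the lower curvature bound is a technical assumption. Our main result is that without it even positivity fails. We write $r$ for the distance to a base point.

\begin{thm}\label{thm:main}
For every even $n\geq 6$ there is an open $n$-manifold $M$ with finitely presented fundamental group such that
$$\|M\|_\lf=0$$
and such that, for every $\alpha>4/(n-2)$, the manifold $M$ carries complete metrics of arbitrarily large finite volume satisfying
$$-C(1+r)^\alpha\leq \sec\leq -1 .$$
The constant $C$ depends on the metric.
\end{thm}

To our knowledge, these are the first complete manifolds of finite volume and curvature at most $-1$ with zero simplicial volume. The metrics are conformal to a locally symmetric one, and the proof also gives:

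\begin{co}\label{co:complex}
In every complex dimension at least $3$ there is a complete complex hyperbolic manifold with quadratic volume growth, injectivity radius bounded away from zero and vanishing locally finite simplicial volume.
\end{co}

The Lipschitz simplicial volume of L\"oh and Sauer \cite{LSDegree} can be computed on straight cycles, so it is at least $\Vol(M)/v_n$ for the metrics of Theorem \ref{thm:main}. The two versions of the simplicial volume therefore already differ in curvature at most $-1$.

Our second theorem shows that the main features of the examples are forced. An end has to carry a subgroup of finite index of the fundamental group, the curvature has to grow polynomially, and the dimension cannot be $3$.

\begin{thm}\label{thm:positive}
Let $M$ be a complete $n$-manifold, $n\geq 3$, with $\sec\leq -1$. Then (\ref{eq:Thurston}) holds in each of the following cases.
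\begin{enumerate}
\item There is a compact set $W\subset M$ such that, for every component $E$ of $M\setminus W$, the image of $\pi_1(E)$ has infinite index in $\pi_1(M)$.
\item The volume is finite and $\sec\geq -C(1+r)^{2/(n-1)}$ for some $C$.
\item The volume is finite and $n=3$.
\end{enumerate}
\end{thm}

No tameness is assumed. In each even dimension $n\geq 6$, the critical exponent of curvature growth for Thurston's inequality thus lies between $2/(n-1)$ and $4/(n-2)$.

The vanishing in Theorem \ref{thm:main} comes from a purely topological criterion. By a \emph{neighborhood of infinity} we mean an open set with compact complement. A decreasing sequence of these is \emph{cofinal} if every compact set is disjoint from one of them.

\begin{thm}\label{thm:vanishing}
Let $M$ be an open manifold with a cofinal sequence $U_1\supset U_2\supset\cdots$ of connected neighborhoods of infinity. Suppose that for every $j$ the homomorphism induced by inclusion factors as
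$$\pi_1(U_{j+1})\longrightarrow G_j\longrightarrow \pi_1(U_j),$$
where $G_j$ is countable and the resulting map $G_j\to\pi_1(M)$ is surjective with amenable kernel. Then $\|M\|_\lf=0$.
\end{thm}

\subsection*{On the proofs}
The manifold $M$ is a $\bz^2$-cover of a closed complex hyperbolic manifold $N$, chosen so that $\Lambda=\pi_1(M)$ is finitely presented. The existence of such covers is a theorem of Llosa Isenrich and Py \cite{LP2}. As far as fundamental groups are concerned, $M$ then behaves like $B\Lambda\times\br^2$, and its end like $B\Lambda\times S^1$. The $\ell^1$-homology does not see the circle, so a fundamental cycle can be pushed towards infinity at almost no cost. Since $M$ grows only quadratically, a slowly varying conformal factor makes its volume finite while keeping it complete and negatively curved.

This way of shrinking a cover is due to Nguyen Phan \cite{NP}, who carried it out for infinite cyclic covers following an idea of Hamenst\"adt. The proof of Theorem \ref{thm:vanishing} adapts L\"oh's treatment of tame manifolds by $\ell^1$-homology \cite[Section 6]{Loeh} to ends which are not tame. That a sufficiently connected end can force vanishing is the lesson of the $\bq$-rank $3$ case \cite{LSDegree}. For criteria in terms of an amenable fundamental group at infinity, see Bargagnati \cite{Bargagnati}.

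For Theorem \ref{thm:positive} we straighten a locally finite cycle. The result need not be locally finite, so a priori it need not cover $M$ with degree one. We lift the error to the cover corresponding to an end. There it has finite mass and constant multiplicity on a region of infinite volume, so this multiplicity is zero. Cases (2) and (3) are reduced to case (1), by the Margulis lemma and by a theorem of Gabai respectively.

\subsection*{Structure of the paper}
Section \ref{sec:homology} collects what we need on locally finite homology, $\ell^1$-homology and straightening. Theorem \ref{thm:vanishing} is proved in Section \ref{sec:vanishing}. We study the end of a $\bz^2$-cover in Section \ref{sec:cover}, and prove Theorem \ref{thm:main} and Corollary \ref{co:complex} in Section \ref{sec:conformal}. Sections \ref{sec:index} and \ref{sec:elementary} contain the proof of Theorem \ref{thm:positive}.

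\section{Locally finite homology and $\ell^1$-homology}\label{sec:homology}

All coefficients are real unless stated otherwise. A singular chain $c=\sum_i a_i\sigma_i$ in an $n$-manifold $M$ is \emph{locally finite} if each compact set meets only finitely many of the $\sigma_i$. Its norm is $\|c\|_1=\sum_i|a_i|$. The locally finite homology in degree $n$ is spanned by the fundamental class, and $\|M\|_\lf\in[0,\infty]$ is the infimum of the norms of the locally finite cycles representing it. As usual, the infimum may be taken over cycles of smooth simplices.

An \emph{$\ell^1$-chain} in a space $Y$ is a chain of finite norm, with no local finiteness required. The boundary operator has norm at most $k+1$ in degree $k$, so the $\ell^1$-chains form a complex. We denote its homology by $H^{\ell^1}_*(Y)$.

\begin{thm}[Mapping theorem, {\cite[Section 5]{Loeh}}]\label{thm:mapping}
A map between connected countable CW-complexes which induces a surjection with amenable kernel on fundamental groups induces an isomorphism on $H^{\ell^1}_*$.
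\end{thm}

In particular $H^{\ell^1}_*(Y)$ is naturally isomorphic to $H^{\ell^1}_*(B\pi_1(Y))$.

Suppose now that $M$ is complete with $\sec\leq -1$. For a singular simplex $\sigma$, let $\str(\sigma)$ be the projection of the iterated geodesic cone on the vertices of a lift of $\sigma$ to the universal cover. This defines a chain map which commutes with coverings. The geodesic homotopy gives a chain homotopy $h$ with
$$\partial h+h\partial=\mathrm{id}-\str .$$
For $k\geq 2$, a straight $k$-simplex has volume at most $v_k$, counted with multiplicity \cite[Section 1.2]{Gromov}. Hence, if $c$ is an $\ell^1$-chain of degree $k\geq 2$ and $\omega$ is a bounded $k$-form, the sum defining $\int_{\str(c)}\omega$ converges absolutely and
\begin{equation}\label{eq:mass}
\Big|\int_{\str(c)}\omega\Big|\leq v_k\,\|\omega\|_\infty\,\|c\|_1 .
\end{equation}

\section{Vanishing and the fundamental group at infinity}\label{sec:vanishing}

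\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By Theorem \ref{thm:mapping} we have maps
$$H_*^{\ell^1}(U_{j+1})\longrightarrow H_*^{\ell^1}(BG_j)\longrightarrow H_*^{\ell^1}(U_j)\longrightarrow H_*^{\ell^1}(M).$$
The composition of the first two is induced by inclusion, and the composition of the last two is an isomorphism. It follows that, in every degree:
\begin{itemize}
\item[(a)] $H_*^{\ell^1}(U_j)\to H_*^{\ell^1}(M)$ is surjective;
\item[(b)] an $\ell^1$-cycle in $U_{j+1}$ which bounds an $\ell^1$-chain in $M$ bounds an $\ell^1$-chain in $U_j$.
\end{itemize}

Let $n=\dim M$ and let $c$ be any locally finite fundamental cycle. For $j\geq 1$, let $w_j$ be the finite part of $c$ consisting of the simplices which are not contained in $U_{j+2}$. The cycle $\partial w_j=-\partial(c-w_j)$ lies in $U_{j+2}$ and bounds in $M$. By (b), there is an $\ell^1$-chain $A_j$ in $U_{j+1}$ with $\partial A_j=\partial w_j$. By (a), we may add to $A_j$ an $\ell^1$-cycle of $U_{j+1}$ so that $w_j-A_j$ bounds an $\ell^1$-chain in $M$.

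In particular $w_1-A_1=\partial B_0$ for an $\ell^1$-chain $B_0$ in $M$. For $j\geq 1$, the $\ell^1$-cycle $(w_{j+1}-A_{j+1})-(w_j-A_j)$ lies in $U_{j+1}$ and bounds in $M$. Using (b) again, we obtain an $\ell^1$-chain $B_j$ in $U_j$ with
$$(w_{j+1}-A_{j+1})-(w_j-A_j)=\partial B_j .$$

Fix $\varepsilon>0$. Choose finite partial sums $a_j$ of $A_j$ and $b_j$ of $B_j$ with $\|A_j-a_j\|_1\leq 2^{-j}\varepsilon$ and $\|B_j-b_j\|_1\leq 2^{-j}\varepsilon$, and set
$$c'=(w_1-a_1-\partial b_0)+\sum_{j\geq 1}\big((w_{j+1}-a_{j+1})-(w_j-a_j)-\partial b_j\big).$$
The $j$-th term of the series is a finite chain in $U_j$, so $c'$ is locally finite. So is $b=\sum_{j\geq 0}b_j$. The partial sums of $c'$ are
$$w_{J+1}-a_{J+1}-\partial(b_0+\dots+b_J),$$
and both $a_{J+1}$ and $c-w_{J+1}$ lie in $U_{J+2}$. Thus $c'=c-\partial b$, which is a fundamental cycle.

Each term of $c'$ becomes zero when $a_j,b_j$ are replaced by $A_j,B_j$. Therefore
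$$\|c'\|_1\leq 2\sum_{j\geq 1}\|A_j-a_j\|_1+(n+2)\sum_{j\geq 0}\|B_j-b_j\|_1\leq (2n+6)\,\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\|M\|_\lf=0$.
\end{proof}

\section{The end of a $\bz^2$-cover}\label{sec:cover}

Let $N$ be a closed aspherical manifold, let $\Gamma=\pi_1(N)$, and let $\varphi:\Gamma\to\bz^2$ be a surjection with kernel $\Lambda$. Let $M\to N$ be the cover with fundamental group $\Lambda$. Choose a smooth map from $N$ to the torus $T^2=\br^2/\bz^2$ inducing $\varphi$. It lifts to a proper $\bz^2$-equivariant map
$$p:M\longrightarrow\br^2 .$$

\begin{Prop}\label{prop:cover}
If $\Lambda$ is finitely presented, then $\|M\|_\lf=0$.
\end{Prop}

We will check the hypothesis of Theorem \ref{thm:vanishing} with $G_j=\Lambda\times\bz$, by comparing $M$ to a $2$-complex whose end is easy to describe.

\subsection{A model complex}
Let $\langle A\mid\mathcal R\rangle$ be a finite presentation of $\Lambda$, and let $s,t\in\Gamma$ be lifts of the standard basis of $\bz^2$. Then $\Gamma$ has a finite presentation
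$$\langle A,s,t\mid \mathcal R,\ \ sas^{-1}=u_a,\ \ tat^{-1}=u'_a\ \ (a\in A),\ \ sts^{-1}t^{-1}=u\rangle,$$
where $u_a,u'_a,u$ are words in $A$. Let $Y$ be its presentation complex, and give $T^2$ the cell structure with a single square. There is a cellular map $Y\to T^2$ inducing $\varphi$ which sends the presentation complex of $\Lambda$ to the vertex, the conjugation cells to the two edges, and the last cell to the square. It lifts to a map $q:\widehat Y\to\br^2$, where $\widehat Y$ is the cover of $Y$ with fundamental group $\Lambda$.

For a subcomplex $\Omega$ of the square tiling of $\br^2$, let $\widehat Y_\Omega$ be the union of the cells of $\widehat Y$ which $q$ maps into $\Omega$.

\begin{lemma}\label{lem:model}
If $\Omega$ is connected, then so is $\widehat Y_\Omega$, and the inclusion into $\widehat Y$ together with $q$ induces an isomorphism
$$\pi_1(\widehat Y_\Omega)\cong\Lambda\times\pi_1(\Omega).$$
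\end{lemma}

\begin{proof}
Over each vertex lies a copy of the presentation complex of $\Lambda$, whose fundamental group maps isomorphically to $\pi_1(\widehat Y)=\Lambda$. The cells over an edge identify the groups over its two endpoints by an isomorphism. If $\Omega$ is a graph, van Kampen's theorem thus shows that $\pi_1(\widehat Y_\Omega)$ is an extension of $\pi_1(\Omega)$ by $\Lambda$. The map to $\pi_1(\widehat Y)$ is an isomorphism on the normal subgroup $\Lambda$, so the extension is a direct product, as stated.

In general, one further $2$-cell lies over each square of $\Omega$. Its boundary is trivial in $\pi_1(\widehat Y)$ and projects to the boundary of the square. Attaching these cells therefore changes only the second factor, and replaces it by $\pi_1(\Omega)$.
\end{proof}

\subsection{Comparison with the manifold}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Triangulate $N$. There are maps $Y\to N$ and $N^{(2)}\to Y$ inducing the identity of $\Gamma$. As $N$ is aspherical, their composition is homotopic to the inclusion of $N^{(2)}$ in $N$. Lifting, we get $\bz^2$-equivariant maps
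$$f:\widehat Y\to M,\qquad g:M^{(2)}\to\widehat Y,$$
and an equivariant homotopy from the inclusion of $M^{(2)}$ to $f\circ g$.

In this proof $|\cdot|$ is the maximum norm on $\br^2$. By compactness of $N$ and $Y$, there is an integer $D\geq 1$ such that $|p\circ f-q|<D$ and $|q\circ g-p|<D$, and such that each simplex of $M$ and each track of the homotopy has $p$-image of diameter less than $D$.

For an integer $R\geq 1$, let $\widehat Y_R$ be the complex $\widehat Y_\Omega$ for $\Omega=\{|x|\geq R\}$. By Lemma \ref{lem:model} it is connected with fundamental group $\Lambda\times\bz$. The connected set $f(\widehat Y_{R+D})$ lies in $\{|p|>R\}$. Let $V_R$ be the component of $\{|p|>R\}$ containing it. The open sets $V_R$ decrease with $R$, and every compact set is disjoint from one of them.

Let $\tau$ be a simplex which meets $\{|p|>R+4D\}$. Then $|p|>R+3D$ on $\tau$, so that $g(\tau^{(2)})\subset\widehat Y_{R+D}$. The tracks of the homotopy starting in $\tau^{(2)}$ stay in $\{|p|>R\}$ and end in $f(\widehat Y_{R+D})$. Hence these tracks lie in $V_R$, and so does $\tau$. In particular $V_R$ contains $\{|p|>R+4D\}$, so it is a neighborhood of infinity.

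Now let $L$ be the union of the simplices meeting $V_{R+4D}$. It is a connected subcomplex. We have just seen that the inclusion of $L^{(2)}$ into $V_R$ is homotopic in $V_R$ to a map factoring through $\widehat Y_{R+D}$. With suitable base paths, the inclusion of $V_{R+4D}$ in $V_R$ thus induces the composition
$$\pi_1(V_{R+4D})\longrightarrow\pi_1(L)=\pi_1(L^{(2)})\stackrel{g_*}{\longrightarrow}\pi_1(\widehat Y_{R+D})=\Lambda\times\bz\stackrel{f_*}{\longrightarrow}\pi_1(V_R).$$
Since $f$ induces an isomorphism from $\pi_1(\widehat Y)$ to $\pi_1(M)$, the resulting map $\Lambda\times\bz\to\pi_1(M)$ is surjective with kernel $\bz$. Theorem \ref{thm:vanishing} applies to $U_j=V_{4Dj}$.
\end{proof}

\section{Metrics of finite volume}\label{sec:conformal}

\subsection{The conformal change}
We keep the notation $N$, $M$, $p$ of Section \ref{sec:cover}. The next proposition is a quantitative version for $\bz^2$ of the construction of \cite{NP}. It does not use that $\Lambda$ is finitely presented.

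\begin{Prop}\label{prop:conformal}
Suppose that $N$ has dimension $n\geq 3$ and negative sectional curvature, and let $\alpha>4/(n-2)$. Then $M$ carries complete metrics of arbitrarily large finite volume with $-C(1+r)^\alpha\leq\sec\leq -1$.
\end{Prop}

\begin{proof}
Scale the metric of $N$ so that $-b\leq\sec\leq -2$, and let $g$ be its lift to $M$. Set $a=\alpha/(\alpha+2)$, so that
$$\frac 2n<a<1\qquad\text{and}\qquad\frac{2a}{1-a}=\alpha .$$
For $\lambda\geq 1$ define, using now the Euclidean norm on $\br^2$,
$$u=-\frac a2\log\Big(1+\frac{|p|^2}{\lambda^2}\Big),\qquad g_\lambda=e^{2u}g .$$

\emph{Curvature.} The tensors $dp$ and $\nabla dp$ are $\bz^2$-invariant, hence bounded. The function $\log(1+|x|^2)$ on $\br^2$ has bounded first and second derivatives. Thus $|du|$ and $|\nabla du|$ are $O(1/\lambda)$, uniformly on $M$. For a plane $\Pi$ with $g$-orthonormal basis $e_1,e_2$, one has
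$$e^{2u}\sec_{g_\lambda}(\Pi)=\sec_g(\Pi)-|du|^2+\sum_{i=1}^2\big(du(e_i)^2-\nabla du(e_i,e_i)\big).$$
As $u\leq 0$, it follows that for all large $\lambda$
\begin{equation}\label{eq:curv}
-(b+1)e^{-2u}\leq\sec_{g_\lambda}\leq -e^{-2u}\leq -1 .
\end{equation}

\emph{Volume.} Summing over the translates of a compact fundamental domain, we see that $\Vol(M,g_\lambda)=\int_M e^{nu}\,d\mathrm{vol}_g$ is bounded above and below by constant multiples of
$$\sum_{x\in\bz^2}\big(1+|x|^2/\lambda^2\big)^{-an/2}.$$
This sum is finite because $an>2$, and it tends to infinity with $\lambda$.

\emph{Completeness.} The function $|p|$ is Lipschitz for $g$, say with constant $C_1$. A path from the base point $o$ to a point $x$ with $|p(x)|\geq|p(o)|$ therefore has $g_\lambda$-length at least
$$C_1^{-1}\int_{|p(o)|}^{|p(x)|}\big(1+s^2/\lambda^2\big)^{-a/2}\,ds .$$
Since $a<1$, the $g_\lambda$-distance $r$ from $o$ satisfies
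$$(1+|p|)^{1-a}\leq C_2(1+r)$$
for some constant $C_2$. As $p$ is proper, $g_\lambda$ is complete. Finally
$$e^{-2u}\leq(1+|p|)^{2a}\leq C_2^{\alpha}(1+r)^\alpha ,$$
and the lower curvature bound follows from (\ref{eq:curv}).
\end{proof}

\subsection{The examples}
Recall that a group is of type $F_k$ if it has a classifying space with finite $k$-skeleton. For $k\geq 2$ such a group is finitely presented.

\begin{thm}[Llosa Isenrich--Py {\cite[Theorem 1.2]{LP2}}]\label{thm:LP}
Let $N$ be a closed aspherical K\"ahler manifold of complex dimension $m$, with positive first Betti number, nonzero Euler characteristic and finite Albanese map. Then there is a surjection $\pi_1(N)\to\bz^2$ whose kernel is of type $F_{m-1}$ but not of type $\mathrm{FP}_m(\bq)$.
\end{thm}

For every $m\geq 2$ there are closed complex hyperbolic manifolds satisfying these hypotheses. Indeed, they are all aspherical and K\"ahler with nonzero Euler characteristic. Moreover, a closed arithmetic one of the simplest type has a finite cover whose Albanese map is an immersion, by a theorem of Eyssidieux; see \cite[Theorem 24]{LP1} and \cite[Sections 4 and 5]{LP2}.

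\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{co:complex}]
Write $n=2m$ with $m\geq 3$. Let $N$ be a closed complex hyperbolic manifold as above, and let $M$ be the $\bz^2$-cover given by Theorem \ref{thm:LP}. Its fundamental group is finitely presented, so $\|M\|_\lf=0$ by Proposition \ref{prop:cover}. Proposition \ref{prop:conformal} provides the metrics of Theorem \ref{thm:main}. The complex hyperbolic metric lifted from $N$ has the properties listed in Corollary \ref{co:complex}.
\end{proof}

\section{Ends of infinite index}\label{sec:index}

By a \emph{domain} we mean a compact connected submanifold of codimension $0$ with smooth boundary.

\begin{proof}[Proof of Theorem \ref{thm:positive} (1)]
The hypothesis persists when $W$ is enlarged. We may thus assume that $W$ is a domain whose interior contains any given compact set. We may also assume that each of the finitely many components $E$ of $M\setminus W$ has connected boundary. To achieve this, add to $W$ tubular neighborhoods of arcs in $\overline E$ joining the boundary components of $E$. Since $n\geq 3$, this does not disconnect $E$.

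Let $c$ be a smooth locally finite fundamental cycle of finite norm. We claim that
\begin{equation}\label{eq:degree}
\int_{\str(c)}\omega=\int_M\omega
\end{equation}
for every $n$-form $\omega$ with compact support in the interior of $W$. Granting this, apply (\ref{eq:mass}) to $\omega=\chi\,d\mathrm{vol}$, where $0\leq\chi\leq 1$ and $\chi=1$ on a large compact set. This gives $\Vol(M)\leq v_n\|c\|_1$, which proves the theorem.

To prove (\ref{eq:degree}) we may assume, by a partition of unity, that $\omega$ is supported in a small ball in the interior of $W$. Write
$$c=c_0+\sum_E c_E,$$
where $c_0$ is the finite sum of the terms meeting $W$, and $c_E$ is the sum of the terms contained in $E$. The chains $z_E=\partial c_E$ lie in disjoint sets and add up to $-\partial c_0$, so each of them is a finite cycle. Set
$$y_E=h(z_E)+\str(c_E).$$
Then $\partial y_E=z_E$. Furthermore $y_E$ has finite mass, meaning that the sum of the volumes of its simplices, weighted by the absolute values of their coefficients, is finite.

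We show that $\int_{y_E}\omega=0$. Let $M_E\to M$ be the cover corresponding to the image of $\pi_1(E)$. It has infinitely many sheets, and $\overline E$ lifts homeomorphically to a closed subset of $M_E$. Let $Q$ be the complement of this lift. Each component of $Q$ meets the outer collar of the lifted hypersurface $\partial E$. As $\partial E$ is connected, so is $Q$.

Lifting $c_E$ to the chosen lift of $E$, we obtain a lift $\tilde y_E$ of $y_E$ whose boundary is disjoint from $Q$. If $\eta$ is an $(n-1)$-form with compact support in $Q$, then
$$\int_{\tilde y_E}d\eta=\int_{\partial\tilde y_E}\eta=0 .$$
Here the sums over the faces converge absolutely by (\ref{eq:mass}), because $n-1\geq 2$.

The pullback of $\omega$ is an infinite sum $\sum_i\omega_i$ of isometric copies of $\omega$ with pairwise disjoint supports in $Q$. Since $Q$ is connected, any two of them differ by the differential of a form with compact support in $Q$. Hence $\int_{\tilde y_E}\omega_i$ does not depend on $i$. On the other hand $\sum_i|\int_{\tilde y_E}\omega_i|$ is finite, since $\tilde y_E$ has finite mass. All these integrals are therefore zero, and $\int_{y_E}\omega=0$.

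Finally, $c_0-\str(c_0)=\partial h(c_0)-\sum_E h(z_E)$, and $\omega$ is closed. Thus
$$\int_M\omega=\int_{c_0}\omega=\int_{\str(c_0)}\omega-\sum_E\int_{h(z_E)}\omega=\int_{\str(c_0)}\omega+\sum_E\int_{\str(c_E)}\omega ,$$
which is (\ref{eq:degree}).
\end{proof}

\section{Slow curvature growth and dimension three}\label{sec:elementary}

In this section $M=\Gamma\backslash X$ is complete and noncompact, of finite volume and dimension $n\geq 3$, with $\sec\leq -1$. Here $X$ is the universal cover. For closed manifolds there is nothing to add to Theorem \ref{thm:Thurston}.

\subsection{Elementary cross sections}
A subgroup of $\Gamma$ is \emph{elementary} if it preserves a set of one or two points of $\partial_\infty X$. We use the standard dichotomy for torsion-free groups acting properly on a proper CAT$(-1)$ space. In an elementary subgroup, all nontrivial elements have the same fixed set at infinity, which consists of one or two points. Any other subgroup contains two hyperbolic elements with disjoint fixed sets, and hence a nonabelian free group. In particular, virtually nilpotent subgroups are elementary, and subgroups of finite index in nonelementary groups are nonelementary.

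The group $\Gamma$ itself is not elementary. Otherwise a subgroup of index at most $2$ would fix a point $\xi$ at infinity. The unit speed flow towards $\xi$ would then descend to a flow of diffeomorphisms of a manifold of finite volume. At time $1$ its Jacobian would be at most $e^{-(n-1)}$, which is impossible.

\begin{lemma}\label{lem:tree}
Suppose that every compact subset of $M$ lies in a domain $W$ such that the fundamental group of each component of $\partial W$ has elementary image in $\Gamma$. Then (\ref{eq:Thurston}) holds.
\end{lemma}

\begin{proof}
Choose $W$ so large that the image of $\pi_1(W)$ is nonelementary. Let $\widetilde W$ be a component of its preimage in $X$. Let $E$ be a component of $M\setminus W$, and $S$ a component of $\partial E$. The stabilizer of a component of $\partial\widetilde W$ lying over $S$ is elementary, so it has infinite index in the stabilizer of $\widetilde W$. Thus infinitely many components of $\partial\widetilde W$ lie over $S$.

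Each of them separates the simply connected manifold $X$, so no two of them are adjacent to the same component of the preimage of $E$. This preimage therefore has infinitely many components. Equivalently, the image of $\pi_1(E)$ has infinite index in $\Gamma$, and Theorem \ref{thm:positive} (1) applies.
\end{proof}

\subsection{Slow curvature growth}
We use the local Margulis lemma of Kapovitch and Wilking \cite[Theorem 1]{KW}. After rescaling, it gives $\varepsilon_n>0$ with the following property. If the Ricci curvature of a complete $n$-manifold is greater than $-(n-1)\kappa^2$ on the ball $B(x,1/\kappa)$, then the loops at $x$ of length less than $\varepsilon_n/\kappa$ generate a virtually nilpotent subgroup of the fundamental group.

\begin{proof}[Proof of Theorem \ref{thm:positive} (2)]
There is a constant $C_0\geq 1$ such that, for all $R\geq 1$, we have $\sec>-\kappa^2$ on $\{r\leq 3R\}$, where $\kappa=C_0R^{1/(n-1)}$. Put $\delta=\varepsilon_n/\kappa$. Call a point of the annulus $\{R\leq r\leq 2R\}$ \emph{thin} if it lies on a noncontractible loop of length less than $\delta$. Let $\Theta$ be the compact set of the remaining points of the annulus.

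For large $R$, no connected subset of $\Theta$ meets both $\{r=R\}$ and $\{r=2R\}$. Indeed, such a subset would contain a point at each distance $R,R+\delta,R+2\delta,\dots$ up to $2R$ from the base point. The balls of radius $\delta/2$ about these points are disjoint and embedded. By the upper curvature bound, each has volume at least $c_n\delta^n$, for some $c_n>0$ depending only on $n$. We would get
$$\Vol\{r\geq R/2\}\geq c_nR\,\delta^{n-1}=c_n(\varepsilon_n/C_0)^{n-1},$$
whereas the left-hand side tends to zero.

Since $\Theta$ is compact, it is then a disjoint union of closed sets $\Theta_1$ and $\Theta_2$, where $\Theta_1$ misses $\{r=2R\}$ and $\Theta_2$ misses $\{r=R\}$. Take a smooth function which is $0$ on $\{r\leq R\}\cup\Theta_1$ and $1$ on $\{r\geq 2R\}\cup\Theta_2$. One component of the sublevel set of a regular value in $(0,1)$ is a domain $W$ containing $\{r\leq R\}$. Its boundary consists of thin points.

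Let $x\in X$ lie over a point of $\partial W$. The elements of $\Gamma$ which move $x$ by less than $\delta$ generate a nontrivial virtually nilpotent group. Let $F(x)\subset\partial_\infty X$ be the common fixed set of its nontrivial elements. For nearby points these groups share a nontrivial element, so $F$ is constant on each component of the preimage of $\partial W$. The stabilizer of such a component preserves the corresponding set $F(x)$, and is thus elementary. Since $R$ can be taken arbitrarily large, Lemma \ref{lem:tree} applies.
\end{proof}

\subsection{Dimension three}
We use Gabai's theorem that on the second homology of a compact oriented $3$-manifold, the $\ell^1$-seminorm is twice the Thurston norm \cite[Corollary 6.18]{Gabai}.

\begin{proof}[Proof of Theorem \ref{thm:positive} (3)]
We may assume that $M$ has a locally finite fundamental cycle $c$ of finite norm. Let $W_0$ be any domain, and let $\beta\in H_2(M\setminus W_0;\bz)$ be the boundary of the orientation class in $H_3(M,M\setminus W_0;\bz)$.

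Let $c_0$ be a finite partial sum of $c$ which contains all the terms meeting $W_0$ and satisfies $\|c-c_0\|_1<1/4$. Then $\partial c_0=-\partial(c-c_0)$ is a real cycle in $M\setminus W_0$ which represents $\beta$ and has norm less than $1$. Choose a compact $3$-dimensional submanifold $V$ of $M\setminus W_0$ containing an integral cycle $z$ representing $\beta$ and a real homology from $z$ to $\partial c_0$. By Gabai's theorem, the Thurston norm of $[z]\in H_2(V;\bz)$ is less than $1/2$. Being an integer, it is zero. Hence $\beta$ is represented by an embedded oriented surface $S\subset M\setminus W_0$ whose components are spheres and tori.

For $x\notin S$, let $\nu(x)$ be the intersection number of $S$ with a proper ray starting at $x$. As $S$ bounds in $M$, the function $\nu$ is well defined and vanishes outside a compact set. It is locally constant, changes by one across $S$, and equals $\pm 1$ on $W_0$. The closure $W$ of the component of $M\setminus S$ containing $W_0$ is therefore a domain with $\partial W\subset S$. The components of $\partial W$ have abelian fundamental groups, so Lemma \ref{lem:tree} applies.
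\end{proof}

\begin{remark}
Propositions \ref{prop:cover} and \ref{prop:conformal} give the conclusion of Theorem \ref{thm:main} in any dimension $n\geq 3$ in which some closed negatively curved manifold group maps onto $\bz^2$ with finitely presented kernel. We do not decide whether (\ref{eq:Thurston}) can fail in dimension $4$ or in odd dimensions $n\geq 5$, nor do we determine the critical exponent of curvature growth. Our examples are not tame, since their fundamental groups are not of type $\mathrm{FP}_{n/2}(\bq)$. The construction depends on noncompactness, and has no bearing on Gromov's conjecture that closed manifolds of nonpositive sectional curvature and negative Ricci curvature have positive simplicial volume.
\end{remark}

\end{document}
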